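\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\h}{{\sf h}}
\newcommand{\B}{{\sf B}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Lip}{\mathop{\rm Lip}\nolimits}
\newcommand{\lip}{\mathop{\rm lip}\nolimits}
\newcommand{\AC}{{\rm AC}}
\newcommand{\bs}{{\sf bs}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}

\title{A short proof of the vanishing viscosity limit in $\RCD(K,\infty)$ spaces, with applications to large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
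\noindent Gigli, Tamanini and Trevisan proved that on $\RCD(K,\infty)$ spaces the Hopf--Lax formula is the vanishing viscosity limit of the Cole--Hopf transform of the heat flow. We revisit their work in two respects.
\begin{itemize}
\item[-] We give a short proof of their theorem, valid for all bounded continuous initial data. It rests on one integration by parts and on the Bakry--\'Emery gradient estimate. It needs no Laplacian bounds, Lagrangian flows or compactness arguments.
\item[-] We deduce the small-time Large Deviations Principle for the heat kernel on every $\RCD(K,\infty)$ space, proper or not, which answers a question of theirs. We also recover their principle for the Brownian motion on proper spaces.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Varadhan \cite{Varadhan67} it has been known that a diffusion determines the distance of the underlying space through its behavior at small times. If $\mu_t[x]$ is the distribution at time $t$ of a unit of heat placed at $x$, the mass that it gives to a small neighbourhood of $y$ is, on the exponential scale, about $\exp(-\sfd^2(x,y)/4t)$.

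This fact has a counterpart in terms of PDEs. Let $\h_t$ be the heat flow. The Cole--Hopf transform
\begin{equation}\label{eq:colehopf}
\varphi^\eps_t(x):=\eps\log\h_{\eps t}\big(e^{\varphi/\eps}\big)(x)=\eps\log\int e^{\varphi/\eps}\,\d\mu_{\eps t}[x]
\end{equation}
solves $\partial_t\varphi_t^\eps=|\nabla\varphi_t^\eps|^2+\eps\Delta\varphi_t^\eps$. As $\eps\downarrow0$, one expects it to approach the solution of $\partial_t\varphi_t=|\nabla\varphi_t|^2$ given by the Hopf--Lax formula.

When the starting point is averaged over a set of positive measure, Varadhan's asymptotics hold on very general local Dirichlet spaces, by a theorem of Hino and Ram\'irez \cite{HR03}. A fixed starting point requires more regularity. On finite-dimensional $\RCD$ spaces, sharp Gaussian bounds are available \cite{JLZ16}, and the vanishing viscosity limit was studied in \cite{GT21}. The case of $\RCD(K,\infty)$ spaces, which may fail to be doubling or locally compact, was settled by Gigli, Tamanini and Trevisan \cite{GTT}. They proved the convergence of \eqref{eq:colehopf} when $\varphi$ is a test function, and deduced Large Deviations Principles (LDPs) on proper spaces.

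Their proof, the only one known to us in this generality, has several stages. A parabolic comparison principle and the Bochner inequality give gradient and Laplacian bounds for $\varphi_t^\eps$ that are uniform in $\eps$. A subsequential limit is then extracted. It is compared with the Hopf--Lax formula along Wasserstein geodesics of bounded density in one direction, and along a limit of Regular Lagrangian Flows in the other.

\medskip

\noindent\textbf{Main contributions}. We show that none of these stages is needed. Our argument gives the main theorem of \cite{GTT} (Theorem 1.1 there) for a larger class of initial data.

\begin{Theorem}[Theorem \ref{thm:visc}]\label{thm:A}
On an $\RCD(K,\infty)$ space $(\X,\sfd,\mm)$, $K\in\R$, every $\varphi\in C_b(\X)$ satisfies
\[
\lim_{\eps\downarrow0}\varphi^\eps_t(x)=\sup_{y\in\X}\Big\{\varphi(y)-\frac{\sfd^2(x,y)}{4t}\Big\}\qquad\forall t>0,\ x\in\X.
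\]
\end{Theorem}

The detailed statement \cite[Proposition 4.3]{GTT} also contains two regularity properties of the limit. They play no role in our proof of convergence, but we give them a direct proof in Proposition \ref{pro:limit}, so that the whole of that statement is covered.

In \cite{GTT} properness is used to pass from test functions to $C_b(\X)$, and it is asked whether the heat kernel satisfies an LDP without it, at least in the weak sense. Theorem \ref{thm:A} gives a positive answer, with the upper bound on all closed sets.

\begin{Theorem}[Theorem \ref{thm:kernel}]\label{thm:B}
For every point $x$ of an $\RCD(K,\infty)$ space, the measures $\mu_t[x]$ satisfy an LDP with speed $t^{-1}$ and rate function $\frac14\sfd^2(x,\cdot)$.
\end{Theorem}

The same estimates also lead quickly to \cite[Theorem 1.3]{GTT}.

\begin{Theorem}[Theorem \ref{thm:brown}]\label{thm:C}
On a proper $\RCD(K,\infty)$ space, the Brownian motion issued from $\bar x$ and slowed down by a factor $t$ satisfies an LDP in $C([0,1],\X)$ with speed $t^{-1}$ and rate function
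\begin{equation}\label{eq:I}
I(\gamma):=\begin{cases}\displaystyle\frac14\int_0^1|\dot\gamma_s|^2\,\d s&\text{if }\gamma\in\AC^2([0,1],\X)\text{ and }\gamma_0=\bar x,\\[1ex] +\infty&\text{otherwise.}\end{cases}
\end{equation}
\end{Theorem}

Let us describe the proof of Theorem \ref{thm:A}, taking $K=0$ for simplicity. There are two natural ways to join $\h_tf$ and $\log\h_te^f$, namely
\[
s\mapsto\log\h_s\big(e^{\h_{t-s}f}\big)\qquad\text{and}\qquad s\mapsto\h_s\big(\log\h_{t-s}e^f\big),\qquad s\in[0,t].
\]
When either is differentiated in $s$, the Laplacians cancel and only a squared gradient remains. This is why no second order estimate is required. The Bakry--\'Emery inequality controls the remaining term, from above in the first case and from below in the second, and yields
\begin{equation}\label{eq:sandwich}
\h_tf(y)-\frac{\sfd^2(x,y)}{4t}\ \leq\ \log\h_t(e^f)(x)\ \leq\ \h_tf(x)+t\Lip(f)^2 .
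\end{equation}
The left inequality, used with $f=\varphi/\eps$ at time $\eps t$, is one half of the theorem. The right one is too crude to be applied to $\varphi/\eps$, but it is sharp on multiples of $\sfd(x,\cdot)$. These suffice, because $\varphi$ lies below a parabola in $\sfd(x,\cdot)$, and on a bounded interval a parabola is approximated by finitely many of its tangent lines.

Both inequalities in \eqref{eq:sandwich} are known, and so is the interpolation method, which comes from the work of Bakry and \'Emery (see \cite{BGL14}). The right inequality is the Gaussian concentration bound usually associated with Herbst (see \cite{Ledoux01,BGL14}). The left one is the log-Harnack inequality of Bobkov--Gentil--Ledoux \cite{BGL01} and Wang \cite{Wang10}. Its proof by moving the base point along a curve goes back to \cite{Wang97}, and on $\RCD(K,\infty)$ spaces it is due to Ambrosio, Gigli and Savar\'e \cite{AGS15}; see also \cite{Li16}. Dimension-free Harnack inequalities were applied to small-time asymptotics by Aida and Kawabi \cite{AK01}, and to Gaussian upper bounds on $\RCD(K,\infty)$ spaces by Tamanini \cite{Tamanini19}. Our contribution is the observation that \eqref{eq:sandwich} is enough for the three theorems above. We prove it in full, so that no part of the work is delegated to these references.

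The complete proof of Theorem \ref{thm:A} consists of Sections \ref{sec:estimates} and \ref{sec:conv}, and uses only the standard facts in Section \ref{sec:heat}. We do not reprove the estimates of \cite{GTT} at positive viscosity, which are of independent interest.

\section{Preliminaries}

\subsection{Heat flow on \texorpdfstring{$\RCD$}{RCD} spaces}\label{sec:heat}

Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space with $K\in\R$. As in \cite{GTT}, $(\X,\sfd)$ is complete and separable, and $\mm$ has full support and is finite on bounded sets. Then $(\X,\sfd)$ is a {\bf length space}. The curvature bound will appear only through
\[
\kappa_t:=e^{2K^-t},\qquad K^-:=\max\{0,-K\}.
\]
Note that $\kappa_t$ is non-decreasing and tends to $1$ as $t\downarrow0$.

We write $\Lip_b(\X)$ for the bounded Lipschitz functions and $\Lip_\bs(\X)$ for the Lipschitz functions with bounded support. The Lipschitz constant of $f$ is $\Lip(f)$, and its {\bf slope} is $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$, set to $0$ at isolated points. We use the first order calculus in $W^{1,2}(\X)$ freely (see \cite{GP20}): locality, the chain and Leibniz rules, integration by parts, and the bound $|\nabla f|\leq\lip f$ $\mm$-a.e.\ for Lipschitz $f$.

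The {\bf heat flow} $\h_t=e^{t\Delta}$ is a symmetric, strongly continuous contraction semigroup on $L^2(\X)$ and on $L^1(\X)$. For $f\in L^2(\X)$ the curve $t\mapsto\h_tf$ is $C^1$ from $(0,\infty)$ to $W^{1,2}(\X)$, with derivative $\Delta\h_tf$. We need three of its basic properties, for which we refer to \cite[Section 6]{AGS14b} and, for infinite $\mm$, to \cite[Section 7]{AGMR15}.

\medskip

\noindent{\bf Heat kernel}. There are probability measures $\mu_t[x]$, with $\mu_0[x]=\delta_x$ and $\mu_t[x]\ll\mm$ for $t>0$, such that $\h_tf(x)=\int f\,\d\mu_t[x]$. For bounded Borel $f$ we always use this everywhere defined version. It satisfies
\begin{equation}\label{eq:cont}
f\in C_b(\X)\qquad\Rightarrow\qquad(t,x)\mapsto\h_tf(x)\text{ is continuous on }[0,\infty)\times\X.
\end{equation}

\noindent{\bf Lipschitz regularization}. For $f\in L^\infty(\X)$ and $t>0$,
\begin{equation}\label{eq:reg}
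\Lip(\h_tf)\leq\sqrt{\kappa_t/(2t)}\,\|f\|_{L^\infty}.
\end{equation}

\noindent{\bf Bakry--\'Emery estimate}. For $f\in W^{1,2}(\X)\cap\Lip_b(\X)$ and $t>0$,
\begin{equation}\label{eq:be}
(\lip\h_tf)^2\leq\kappa_t\,\h_t(|\nabla f|^2)\quad\text{everywhere on }\X,\qquad\text{and hence}\qquad\Lip(\h_tf)^2\leq\kappa_t\Lip(f)^2.
\end{equation}

This estimate is often quoted as an $\mm$-a.e.\ bound on $|\nabla\h_tf|^2$. The pointwise form follows from that one by the {\bf Sobolev-to-Lipschitz property}, which says that a function in $W^{1,2}(\X)$ with gradient bounded by $c$ has a $c$-Lipschitz representative. Indeed, let $u:=\h_tf$ and $c>(\kappa_t\h_t(|\nabla f|^2)(x))^{1/2}$. By \eqref{eq:reg} we have $|\nabla u|\leq c$ a.e.\ on some ball $B_r(x)$. So $\min\{|u-u(x)|,\,c(r-\sfd(x,\cdot))^+\}$ is $c$-Lipschitz, and it agrees with $|u-u(x)|$ near $x$.

\subsection{Hopf--Lax semigroup and large deviations}\label{sec:hl}

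The facts in this subsection are not used in the proof of Theorem \ref{thm:A}.

For $f\in\Lip_b(\X)$ the {\bf Hopf--Lax semigroup} is given by $Q_0f:=f$ and
\[
Q_tf(x):=\inf_{y\in\X}\Big\{f(y)+\frac{\sfd^2(x,y)}{4t}\Big\},\qquad t>0.
\]
It maps $\Lip_b(\X)$ into itself, and clearly $Q_tf\geq f-t\Lip(f)^2$. Since $\X$ is a length space, $Q_{t+r}=Q_rQ_t$. By \cite[Propositions 3.3 and 3.4]{AGS14a},
\begin{equation}\label{eq:hj}
(\lip Q_tf)^2(x)\leq\lim_{r\downarrow0}\frac{Q_tf(x)-Q_{t+r}f(x)}{r}\qquad\forall t>0,\ x\in\X.
\end{equation}
We shall combine these properties with the {\bf Wasserstein contraction} \cite{AGS14b,AGMR15}
\begin{equation}\label{eq:w2}
W_2^2(\mu_t[x],\mu_t[y])\leq\kappa_t\,\sfd^2(x,y).
\end{equation}

Finally, Borel probability measures $(\nu_t)$ on a metric space satisfy an {\bf LDP} with speed $t^{-1}$ and lower semicontinuous rate function $I$ if
\[
\liminf_{t\downarrow0}t\log\nu_t(O)\geq-\inf_OI\qquad\text{and}\qquad\limsup_{t\downarrow0}t\log\nu_t(C)\leq-\inf_CI
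\]
for all open sets $O$ and closed sets $C$. We do not require the sublevels of $I$ to be compact.

\section{Two-sided estimates for the Cole--Hopf transform}\label{sec:estimates}

In this section we prove \eqref{eq:sandwich} for general $K$. Both inequalities come from the classical interpolation identity, in the following pointwise form (compare \cite[Lemma 4.5]{AGS15}).

\begin{Lemma}\label{le:interp}
Let $t>0$ and $g\in\Lip_\bs(\X)$. Let $\Phi$ be smooth near a compact interval containing $0$ and the range of $g$, with $\Phi(0)=0$. Put
\[
u_s:=\h_{t-s}g,\qquad F_s:=\h_s\big(\Phi(u_s)\big),\qquad G_s:=\h_s\big(\Phi''(u_s)|\nabla u_s|^2\big).
\]
Then $F$ is Lipschitz on $[0,t]\times\X$, $G$ is continuous on $(0,t)\times\X$, and $\partial_sF_s(x)=G_s(x)$ for all $s\in(0,t)$ and $x\in\X$.
\end{Lemma}

\begin{proof}
By \eqref{eq:be} the functions $u_s$, and then the functions $F_s$, are equi-Lipschitz. In particular $\Phi''(u_s)|\nabla u_s|^2$ is uniformly bounded. So $G$ is bounded and, by \eqref{eq:reg}, the $G_s$ are equi-Lipschitz for $s$ away from $0$. Moreover, $s\mapsto F_s\in L^2(\X)$ is continuous on $[0,t]$ and $s\mapsto G_s\in L^1(\X)$ is continuous on $(0,t)$. Balls have positive measure, so equi-Lipschitz functions that converge in $L^p$ converge pointwise. Hence $F$ and $G$ are jointly continuous.

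Let $\eta\in L^1\cap L^\infty(\X)$ and $\eta_s:=\h_s\eta$. For $s\in(0,t)$, symmetry and integration by parts give
\[
\begin{split}
\frac{\d}{\d s}\int F_s\,\eta\,\d\mm=\frac{\d}{\d s}\int\Phi(u_s)\,\eta_s\,\d\mm
&=\int\Big(\Phi(u_s)\Delta\eta_s-\Phi'(u_s)\,\eta_s\,\Delta u_s\Big)\d\mm\\
&=\int\Phi''(u_s)|\nabla u_s|^2\,\eta_s\,\d\mm=\int G_s\,\eta\,\d\mm.
\end{split}
\]
Therefore, for $0<a<b<t$, the identity $F_b-F_a=\int_a^bG_s\,\d s$ holds $\mm$-a.e., and by continuity everywhere. Since $G$ is bounded and continuous, the remaining claims follow.
\end{proof}

\begin{Proposition}\label{pro:key}
For all $f\in\Lip_\bs(\X)$, $t>0$ and $x,y\in\X$ we have
\begin{align}
\log\h_t(e^f)(x)&\leq\h_tf(x)+\kappa_t\,t\Lip(f)^2,\label{eq:up}\\
\log\h_t(e^f)(x)&\geq\h_tf(y)-\kappa_t\frac{\sfd^2(x,y)}{4t}.\label{eq:low}
\end{align}
Moreover, \eqref{eq:up} still holds if a constant is added to $f$, and \eqref{eq:low} holds for all $f\in C_b(\X)$.
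\end{Proposition}

\begin{proof}
\underline{Proof of \eqref{eq:up}.} Apply Lemma \ref{le:interp} with $g:=f$ and $\Phi(z):=e^z-1$. By \eqref{eq:be},
\[
\partial_s(1+F_s)=\h_s\big(e^{u_s}|\nabla u_s|^2\big)\leq\kappa_t\Lip(f)^2\,(1+F_s).
\]
Since $1+F_0=e^{\h_tf}$ and $1+F_t=\h_t(e^f)$, Gr\"onwall's lemma gives \eqref{eq:up}. Adding a constant to $f$ changes both sides by that constant.

\smallskip

\noindent\underline{Proof of \eqref{eq:low}.} Apply Lemma \ref{le:interp} with $g:=e^f-1$ and $\Phi(z):=\log(1+z)$, so that $F_0=\log\h_t(e^f)$ and $F_t=\h_tf$. Since $\Phi''=-(\Phi')^2$, estimate \eqref{eq:be} gives
\[
\partial_sF_s=-\h_s\big(|\nabla\Phi(u_s)|^2\big)\leq-\kappa_t^{-1}(\lip F_s)^2.
\]
Let $v>\sfd(x,y)/t$ and let $\gamma:[0,t]\to\X$ be a $v$-Lipschitz curve from $x$ to $y$. The function $s\mapsto F_s(\gamma_s)$ is Lipschitz. Because $\partial_sF$ is jointly continuous, for a.e.\ $s$ we have
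\[
\frac{\d}{\d s}F_s(\gamma_s)\leq(\partial_sF_s)(\gamma_s)+v\lip F_s(\gamma_s)\leq-\kappa_t^{-1}(\lip F_s)^2(\gamma_s)+v\lip F_s(\gamma_s)\leq\frac{\kappa_tv^2}{4}.
\]
Integrating over $[0,t]$ and letting $v\downarrow\sfd(x,y)/t$ we obtain \eqref{eq:low}. It extends to $C_b(\X)$ by dominated convergence, since every function in $C_b(\X)$ is the pointwise limit of a uniformly bounded sequence in $\Lip_\bs(\X)$.
\end{proof}

\section{Vanishing viscosity limit for the Hamilton--Jacobi equation}

\subsection{Convergence to the Hopf--Lax formula}\label{sec:conv}

We now prove Theorem \ref{thm:A}. We let the base point vary as well, which costs nothing and will be useful for the Brownian motion.

\begin{Theorem}\label{thm:visc}
Let $\varphi\in C_b(\X)$, $t>0$ and $x\in\X$, and define $\varphi_t^\eps$ by \eqref{eq:colehopf}. Then
\[
\lim_{\eps\downarrow0,\ z\to x}\varphi^\eps_t(z)=S:=\sup_{y\in\X}\Big\{\varphi(y)-\frac{\sfd^2(x,y)}{4t}\Big\}.
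\]
\end{Theorem}

\begin{proof}
\textbf{Lower bound}. For every $y\in\X$, inequality \eqref{eq:low} for $\varphi/\eps$ at time $\eps t$ reads
\[
\varphi_t^\eps(z)\geq\h_{\eps t}\varphi(y)-\kappa_{\eps t}\frac{\sfd^2(z,y)}{4t}.
\]
By \eqref{eq:cont} the right-hand side tends to $\varphi(y)-\sfd^2(x,y)/(4t)$. Hence $\liminf\varphi_t^\eps(z)\geq S$.

\smallskip

\noindent\textbf{Upper bound}. Choose $R>0$ with $S+R^2/(4t)\geq\sup\varphi$ and put $\rho:=\min\{\sfd(x,\cdot),R\}$. Then
\[
\varphi\leq S+\frac{\rho^2}{4t}=S+\lambda\rho-t\lambda^2+t\Big(\lambda-\frac{\rho}{2t}\Big)^2\qquad\forall\lambda\in\R.
\]
Fix $\delta>0$ and a finite $\delta$-dense subset $\Lambda$ of $[0,R/(2t)]$. At each point of $\X$ the last square is at most $\delta^2$ for some $\lambda\in\Lambda$, so that
\[
e^{\varphi/\eps}\leq e^{(S+t\delta^2)/\eps}\sum_{\lambda\in\Lambda}e^{(\lambda\rho-t\lambda^2)/\eps}.
\]
The function $\rho-R$ is $1$-Lipschitz and has bounded support. We can thus apply \eqref{eq:up} at time $\eps t$ to each term of the sum, and get
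\[
\varphi_t^\eps(z)\leq S+t\delta^2+\eps\log(\#\Lambda)+\max_{\lambda\in\Lambda}\Big\{\lambda\,\h_{\eps t}\rho(z)+(\kappa_{\eps t}-1)\,t\lambda^2\Big\}.
\]
By \eqref{eq:cont}, $\h_{\eps t}\rho(z)\to\rho(x)=0$. Hence $\limsup\varphi_t^\eps(z)\leq S+t\delta^2$, and $\delta$ is arbitrary.
\end{proof}

The test functions of \cite{GTT} are the $\varphi\in D(\Delta)\cap L^\infty(\X)$ with $|\nabla\varphi|\in L^\infty(\X)$ and $\Delta\varphi\in L^\infty\cap W^{1,2}(\X)$. They are identified with their Lipschitz representatives, for which $\Lip(\varphi)=\||\nabla\varphi|\|_{L^\infty}$. In particular they belong to $C_b(\X)$, and so \cite[Theorem 1.1]{GTT} is proved.

\subsection{Regularity of the limit}

The limit just found is $-Q_t(-\varphi)$. The two further assertions about it in \cite[Proposition 4.3]{GTT} follow from the next result, with $f=-\varphi$ and with $t/2$ in place of $t$ to match the normalization used there. The proof of (i) is the coupling argument of Mondino and Semola \cite[Section 4]{MS21}; see also \cite{Gigli22}.

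\begin{Proposition}\label{pro:limit}
Let $f\in D(\Delta)\cap\Lip_b(\X)$ with $a:=\|(\Delta f)^+\|_{L^\infty}<\infty$. For $t\geq0$ put $u:=Q_tf$ and $C:=a+2K^-t\Lip(f)^2$. Then:
\begin{itemize}
\item[(i)] $\int u\,\Delta\eta\,\d\mm\leq C\int\eta\,\d\mm$ for every non-negative $\eta\in L^1(\X)\cap D(\Delta)$ with $\Delta\eta\in L^1(\X)$;
\item[(ii)] if $t>0$, then $\lip u=|\nabla u|$ $\mm$-a.e.
\end{itemize}
\end{Proposition}

\begin{proof}
\underline{Proof of (i).} We claim that
\begin{equation}\label{eq:super}
\h_su\leq u+Cs\quad\text{on }\X,\qquad\forall s>0.
\end{equation}
For $t=0$ this follows from $\h_sf-f=\int_0^s\h_r\Delta f\,\d r\leq as$ and continuity. For $t>0$, integrate $u(x')\leq f(y')+\sfd^2(x',y')/(4t)$ against an optimal coupling of $\mu_s[x]$ and $\mu_s[y]$. By \eqref{eq:w2} this gives $\h_su(x)\leq f(y)+as+\kappa_s\sfd^2(x,y)/(4t)$. Taking the infimum over $y$ and using $u=Q_{t/\kappa_s}Q_{t-t/\kappa_s}f$, we get
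\[
\h_su\leq Q_{t/\kappa_s}f+as\leq u+t(1-\kappa_s^{-1})\Lip(f)^2+as\leq u+Cs,
\]
as claimed. By symmetry, $\int u\,s^{-1}(\h_s\eta-\eta)\,\d\mm\leq C\int\eta\,\d\mm$. As $s\downarrow0$, the quotient $s^{-1}(\h_s\eta-\eta)=s^{-1}\int_0^s\h_r\Delta\eta\,\d r$ tends to $\Delta\eta$ in $L^1(\X)$, and (i) follows.

\smallskip

\noindent\underline{Proof of (ii).} It suffices to show that $\lip u\leq|\nabla u|$ a.e.\ on a given ball $B$. Adding a constant to $u$ affects neither \eqref{eq:hj} nor \eqref{eq:super}, so we may assume $u\geq0$. Take $v\in\Lip_\bs(\X)$ with $v\leq u$ on $\X$ and $v=u$ on $B$. Let $M>0$ bound $\Lip(\h_sv)$ for $s\in(0,1]$.

Fix $x\in B$, $\delta>0$ and $s\in(0,1]$, and put $w:=\h_sv$ and $r:=\delta\sqrt s$. By \eqref{eq:be} and \eqref{eq:reg}, the number $\ell:=\sup_{B_{4Mr}(x)}\lip w$ satisfies
\[
\ell^2\leq\kappa_s\h_s(|\nabla v|^2)(x)+M'\delta,
\]
with $M'$ independent of $x$, $\delta$ and $s$. If $\sfd(x,y)<4Mr$, the length property gives $w(y)\geq w(x)-\ell\,\sfd(x,y)$. For all other $y$ we have $w(y)+\sfd^2(x,y)/(4r)\geq w(x)$. Hence $Q_rw(x)\geq w(x)-r\ell^2$. Since $u\geq w-Cs$ by \eqref{eq:super}, we obtain
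\begin{equation}\label{eq:quot}
\frac{u(x)-Q_ru(x)}{r}\leq\frac{v(x)-\h_sv(x)+Cs}{\delta\sqrt s}+\kappa_s\h_s(|\nabla v|^2)(x)+M'\delta.
\end{equation}
As $s\downarrow0$ we have $(v-\h_sv)/\sqrt s\to0$ in $L^2(\X)$. This follows from the spectral theorem, because $v\in W^{1,2}(\X)$ and $(1-e^{-s\lambda})^2/s\leq\min\{\lambda,s\lambda^2\}$ for $\lambda\geq0$. Also, $\h_s(|\nabla v|^2)\to|\nabla v|^2$ in $L^1(\X)$. Along a suitable sequence $s_k\downarrow0$ both limits hold $\mm$-a.e. Then \eqref{eq:hj} and \eqref{eq:quot} give $(\lip u)^2\leq|\nabla u|^2+M'\delta$ a.e.\ on $B$, and we let $\delta\downarrow0$.
\end{proof}

\section{Large Deviations Principles}

\subsection{Heat kernel}

Theorem \ref{thm:B} is the case $z=x$ of the following statement. Each bound comes from one choice of $\varphi$ in Theorem \ref{thm:visc}, which we use at time $1$ and with viscosity $t$.

\begin{Theorem}[LDP for the heat kernel]\label{thm:kernel}
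For $x\in\X$, $O\subset\X$ open and $C\subset\X$ closed,
\[
\liminf_{t\downarrow0,\ z\to x}t\log\mu_t[z](O)\geq-\inf_{y\in O}\frac{\sfd^2(x,y)}4,\qquad
\limsup_{t\downarrow0,\ z\to x}t\log\mu_t[z](C)\leq-\inf_{y\in C}\frac{\sfd^2(x,y)}4.
\]
\end{Theorem}

\begin{proof}
Let $B_r(y)\subset O$ and $M>\sfd^2(x,y)/4$, and put $\varphi:=-M\min\{1,\sfd(y,\cdot)/r\}$. Then
\[
\mu_t[z](O)+e^{-M/t}\geq\h_t(e^{\varphi/t})(z)\geq\exp\Big(-\frac{\sfd^2(x,y)+o(1)}{4t}\Big).
\]
The term $e^{-M/t}$ is negligible with respect to the right-hand side, so the lower bound follows.

If $C\neq\emptyset$, put $r:=\inf_C\sfd(x,\cdot)$ and $\varphi:=\frac14\min\{\sfd(x,\cdot),r\}^2$, for which $S=0$. Then
\[
\mu_t[z](C)\leq e^{-r^2/(4t)}\,\h_t(e^{\varphi/t})(z)=\exp\Big(-\frac{r^2+o(1)}{4t}\Big).\qedhere
\]
\end{proof}

\subsection{Brownian motion}

Assume now that $\X$ is proper, hence geodesic, and fix $\bar x\in\X$. Let $\B$ be the law on $C([0,1],\X)$ of the Brownian motion issued from $\bar x$; for its existence see \cite{AGS14b,AGMR15} and the discussion in \cite[Section 5.2]{GTT}. For $t\in(0,1]$ let $\B_t$ be the image of $\B$ under $\gamma\mapsto(\gamma_{ts})_{s\in[0,1]}$. We only use that under $\B_t$ the coordinate process starts at $\bar x$ and is Markov, with transition kernel $\mu_{t(s'-s)}$ between times $s<s'$. The functional $I$ in \eqref{eq:I} is lower semicontinuous, and its sublevels are compact by the Arzel\`a--Ascoli theorem.

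We follow the classical scheme of polygonal approximation (see \cite[Chapter 5]{DZ98}). For an integer $n\geq1$ and $\delta>0$, put $s_i:=i/n$ and
\[
\begin{split}
I_n(\gamma)&:=\frac n4\sum_{i=0}^{n-1}\sfd^2(\gamma_{s_i},\gamma_{s_{i+1}}),\\
A_{n,\delta}&:=\big\{\gamma\,:\,\gamma_0=\bar x,\ \sfd(\gamma_{s_i},\gamma_s)\leq\delta\text{ for all }i<n\text{ and }s\in[s_i,s_{i+1}]\big\}.
\end{split}
\]
By the Cauchy--Schwarz inequality, $I_n\leq I$.

\begin{Lemma}\label{le:paths}
For all $n\geq1$ and $\delta>0$,
\begin{align}
\limsup_{t\downarrow0}\,t\log\B_t(A_{n,\delta}^c)&\leq-\frac{n\delta^2}4,\label{eq:osc}\\
\limsup_{t\downarrow0}\,t\log\int_{A_{n,\delta}}e^{I_n/t}\,\d\B_t&\leq0.\label{eq:mom}
\end{align}
\end{Lemma}

\begin{proof}
Let $Z$ be the compact ball $\overline B_{n\delta}(\bar x)$, and for $z\in\X$ put $\rho_z:=\min\{\sfd(z,\cdot),\delta\}$.

\smallskip

\noindent\underline{Proof of \eqref{eq:osc}.} By \eqref{eq:cont} and the bound $|\rho_z-\rho_{z'}|\leq\sfd(z,z')$, the map $(r,y,z)\mapsto\h_r\rho_z(y)$ is continuous. By compactness,
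\[
\omega_t:=\sup\big\{|\h_r\rho_z(y)-\rho_z(y)|\,:\,y,z\in Z,\ r\in[0,t]\big\}\to0\qquad\text{as }t\downarrow0.
\]
Let $\lambda:=n\delta/2$. For $i<n$ and $s\in[s_i,s_{i+1}]$ define
\[
M^i_s:=\mathbf 1_Z(z)\,\h_{t(s_{i+1}-s)}\big(e^{\lambda\rho_z/t}\big)(\gamma_s),\qquad\text{where }z:=\gamma_{s_i}.
\]
By the Markov property and \eqref{eq:cont}, $M^i$ is a non-negative continuous martingale under $\B_t$. By \eqref{eq:up}, its initial value is at most $\exp\big((\lambda\omega_t+\kappa_t\lambda^2/n)/t\big)$.

Suppose that $\gamma_0=\bar x$ and $\gamma\notin A_{n,\delta}$, and let $i$ be the first index at which the defining condition fails. Then $\sfd(\gamma_{s_i},\gamma_s)=\delta$ for some $s\in[s_i,s_{i+1}]$, and both $\gamma_{s_i}$ and $\gamma_s$ lie in $Z$. Jensen's inequality gives $M^i_s\geq\exp(\lambda(\delta-\omega_t)/t)$. By Doob's maximal inequality,
\[
\B_t(A^c_{n,\delta})\leq n\exp\Big(\frac{-\lambda\delta+2\lambda\omega_t+\kappa_t\lambda^2/n}{t}\Big),
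\]
and \eqref{eq:osc} follows from the choice of $\lambda$.

\smallskip

\noindent\underline{Proof of \eqref{eq:mom}.} On $A_{n,\delta}$ each $\gamma_{s_i}$ lies in $Z$, and $\sfd(\gamma_{s_i},\gamma_{s_{i+1}})=\rho_{\gamma_{s_i}}(\gamma_{s_{i+1}})$. The Markov property thus gives
\[
t\log\int_{A_{n,\delta}}e^{I_n/t}\,\d\B_t\leq n\,\sup_{z\in Z}\ t\log\h_{t/n}\big(e^{n\rho_z^2/(4t)}\big)(z).
\]
Let $t_k\downarrow0$ and $z_k\to z$ in $Z$. Then $\rho_{z_k}^2\to\rho_z^2$ uniformly. By Theorem \ref{thm:visc} at time $1/n$, the expression under the supremum, evaluated at $(t_k,z_k)$, tends to $\frac n4\sup_\X\{\rho_z^2-\sfd^2(z,\cdot)\}=0$. Since $Z$ is compact, \eqref{eq:mom} follows.
\end{proof}

\begin{Theorem}[LDP for the Brownian motion]\label{thm:brown}
If $\X$ is proper, the measures $\B_t$ satisfy an LDP with speed $t^{-1}$ and the rate function $I$ defined in \eqref{eq:I}.
\end{Theorem}

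\begin{proof}
\textbf{Upper bound}. Let $C\subset C([0,1],\X)$ be closed and non-empty. We may assume $\inf_CI>0$. Let $0\leq a<\inf_CI$. The compact set $\{I\leq a\}$ is disjoint from $C$, so its distance from $C$ exceeds $2\delta$ for some $\delta>0$.

Given $\gamma\in C\cap A_{n,\delta}$, join the points $\gamma_{s_i}$ by constant speed geodesics. The resulting curve $\tilde\gamma$ is within distance $2\delta$ of $\gamma$, and therefore $I_n(\gamma)=I(\tilde\gamma)>a$. Hence
\[
\B_t(C)\leq\B_t(A^c_{n,\delta})+e^{-a/t}\int_{A_{n,\delta}}e^{I_n/t}\,\d\B_t.
\]
Choosing $n$ with $n\delta^2/4\geq a$, Lemma \ref{le:paths} yields $\limsup_{t\downarrow0}t\log\B_t(C)\leq-a$. Now let $a\uparrow\inf_CI$.

\smallskip

\noindent\textbf{Lower bound}. Let $O$ be open and let $\bar\gamma\in O$ with $I(\bar\gamma)<\infty$. Choose $\delta>0$ such that $O$ contains the closed ball of radius $3\delta$ around $\bar\gamma$. Then choose $n$ so large that $\bar\gamma\in A_{n,\delta}$ and $n\delta^2/4>I(\bar\gamma)$. Put $y_i:=\bar\gamma_{s_i}$ and $U:=\{\gamma:\gamma_{s_i}\in B_\delta(y_i)\text{ for all }i\}$. Then $U\cap A_{n,\delta}\subset O$.

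For $r\in(0,\delta]$ the Markov property gives
\[
\B_t(U)\geq\prod_{i=0}^{n-1}\ \inf_{z\in\overline B_r(y_i)}\mu_{t/n}[z]\big(B_r(y_{i+1})\big).
\]
The balls $\overline B_r(y_i)$ are compact, so Theorem \ref{thm:kernel} implies
\[
\liminf_{t\downarrow0}t\log\B_t(U)\geq-\frac n4\sum_{i=0}^{n-1}\big(\sfd(y_i,y_{i+1})+r\big)^2.
\]
As $r\downarrow0$ the right-hand side tends to $-I_n(\bar\gamma)\geq-I(\bar\gamma)$. Finally, $\B_t(O)\geq\B_t(U)-\B_t(A^c_{n,\delta})$, and the last term is negligible by \eqref{eq:osc} and the choice of $n$. Hence $\liminf_{t\downarrow0}t\log\B_t(O)\geq-I(\bar\gamma)$.
\end{proof}

\end{document}
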